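\documentclass[a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\bG}{\mathbf G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title[Invariant measures for Kac--Moody groups]{Non-existence of invariant measures for Kac--Moody groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

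\keywords{Gindikin--Karpelevich formula, Harish-Chandra $c$-function, invariant measure, Kac--Moody group, thick flag variety.}
\subjclass[2020]{Primary 22E66, 20G44; Secondary 17B67, 28C10.}

\begin{document}

\begin{abstract}
  Pickrell constructed an analogue of Haar measure on the formal completion of a loop group, and asked whether such measures exist for general symmetrisable Kac--Moody groups. We show that they exist for no group of indefinite type, symmetrisable or not. The proof is a Gindikin--Karpelevich formula, valid for any invariant measure, whose $c$-function degenerates in indefinite type. In the symmetrisable case, we also show that the formal flag spaces carry no invariant probability measure, and no invariant measure of Borel--Weil type.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a simply connected compact Lie group with complexification $G$. The Haar measure of $K$ induces an invariant measure on each flag manifold of $G$. By the Borel--Weil Theorem, integration against this measure gives the inner product of every irreducible representation. Moreover, almost every $k\in K$ has a triangular factorisation, and the law of the modulus of its diagonal factor has the Harish-Chandra $c$-function as its Fourier transform.

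The algebraic side of this picture survives for the Kac--Moody group $G$ of any symmetrisable generalised Cartan matrix $A$. There is a unitary form $K$, and the integrable highest weight modules are unitary and can be realised as spaces of sections over a flag space. In infinite type, $K$ is not locally compact, so one looks for invariant measures on the \emph{formal completion} $\bG$, in which the triangular factors are formal series. For loop groups, Pickrell \cite{Pic00,Pic06} proved that a $K$-bi-invariant probability measure exists on $\bG/Z$, where $Z$ is the centre. His memoir \cite{Pic00} was written with all symmetrisable $A$ in view. Whether invariant probability measures exist in this generality is posed as an open question in \cite[Section 5]{Pic22}, where he expresses doubt that they do.

We answer the question in the negative for every matrix of indefinite type, that is, for every indecomposable $A$ which is neither finite nor affine. We allow measures with values in line bundles, which we call measures \emph{of weight $\Lambda$} (Definition \ref{dfn:weight}). The measures of weight zero are exactly the left $K$-invariant probability measures. Our first result is the following (Theorem \ref{thm:group}).

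\begin{theoa}
  Let $A$ be of indefinite type, not necessarily symmetrisable. Then $\bG/Z$ carries no left $K$-invariant probability measure, and no measure of any real weight.
\end{theoa}

The obstruction is the $c$-function. There is no Haar measure on the lower unipotent group with which to define it, and no longest element in the Weyl group $W$. Still, the invariance of a measure is enough to split off one rank one factor for each wall crossed by a minimal gallery. Let $a$ be the logarithm of the modulus of the diagonal factor, and $\Phi(w)$ the set of positive roots $\beta$ with $w^{-1}\beta<0$. We obtain the following formula (Theorem \ref{thm:cfn}).

\begin{theob}
  Let $A$ be of any type, $\mu$ a measure of weight $\Lambda$ on $\bG/Z$, and $\lambda=\Lambda+\rho$. For each $w\in W$, there is a probability measure $\mu_w$ such that
  \[
    \int e^{2i\xi(a)}\,d\mu=\prod_{\beta\in\Phi(w)}\frac{\lambda(\beta^\vee)}{(\lambda+i\xi)(\beta^\vee)}\int e^{2i\xi(a)}\,d\mu_w
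  \]
  for all $\xi$ in the real span of the roots.
\end{theob}

In indefinite type, there is a line of parameters $\xi$ on which these products tend to zero as $w$ grows, except at $\xi=0$. This contradicts the continuity of the left-hand side.

The diagonal factor is not defined on a flag space, so Theorem A leaves room for invariant measures there. They would suffice for an analytic Borel--Weil Theorem. We exclude them as well (Theorem \ref{thm:flag}).

\begin{theoc}
  Let $A$ be symmetrisable and of indefinite type. Then no formal flag space of $G$, full or partial, carries a $K$-invariant probability measure, or a measure of any dominant real weight.
\end{theoc}

Here, the Casimir operator couples the rank one subgroups of two real roots. An invariant measure would force the inner product of two suitable real roots of height at most $n$ to be $O(n\log n)$, whereas in indefinite type it can be of order $n^2$. For symmetrisable $A$ and dominant weights, this gives a second proof of Theorem A.

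\bigskip\noindent
The product formula for the classical $c$-function is due to Gindikin and Karpelevich \cite{GK}. Our model is its use by Alldridge and Schmittner \cite{AS} for symmetric superspaces. They test for a $K$-invariant vector by the non-vanishing of the $c$-function, and compute it by passing between adjacent positive systems, since their Weyl group does not carry a positive system to its opposite. We follow this scheme. In place of the invariant densities on unipotent subgroups available to them, we use restrictions of the hypothetical measure to subgroups of finite codimension.

That the diagonal distribution of an invariant measure for a Kac--Moody group should be governed by a $c$-function is Pickrell's idea \cite{Pic00,Pic22}. The coordinates we use along a gallery are those of Lu \cite{Lu}, developed for loop groups by Pickrell and Pittman-Polletta \cite{PP}. A Gindikin--Karpelevich formula for affine groups over non-archimedean fields is proved in \cite{BGKP}. Our use of the Casimir operator is suggested by the classical fact that the $K$-invariant measure on a flag manifold is the harmonic measure of $G/K$, see \cite{Fur}. The existence results that we know of all concern finite or affine type. Besides Pickrell's, which rests on the asymptotic invariance of Wiener measure \cite{MM}, we mention the recent construction of unitarising measures by Baverez \cite{Bav}.

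\bigskip\noindent
Section \ref{sec:pre} collects the structure theory we need and defines measures of a given weight. The main theorems and their corollaries are stated in Section \ref{sec:main}. Section \ref{sec:group} contains the rank reduction and the proofs of Theorems A and B. Theorem C is proved in Section \ref{sec:flag}, which is independent of Section \ref{sec:group}.

\section{Preliminaries}\label{sec:pre}

\subsection{Kac--Moody groups and their completions}

Our references are \cite{Kac} for the Lie algebras, and \cite{KP} and \cite[Chapters 6, 7]{Kum} for the groups.

Let $A$ be an indecomposable generalised Cartan matrix with finite index set $I$, and $\g$ the complex Lie algebra defined by the Chevalley--Serre relations. We write $\mfa$ for the real Cartan subalgebra, $\alpha_i$ and $\alpha_i^\vee$ for the simple roots and coroots, and $r_i\in W$ for the simple reflections. Fix fundamental weights $\Lambda_i\in\mfa^*$ and put $\rho=\sum_i\Lambda_i$. If $A$ is of indefinite type, then $W$ is infinite, and by \cite[Theorem 4.3]{Kac} there is
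\begin{equation}\label{eq:eta}
  \eta\in\textstyle\sum_i\R_{>0}\alpha_i\quad\text{with}\quad\eta(\alpha_i^\vee)<0\ \text{ for all }i\in I.
\end{equation}

The Kac--Peterson group $G$ is generated by the images of the root homomorphisms $\varphi_{\alpha_i}:\SL_2(\C)\to G$. Its unitary form $K$ is generated by the groups $\varphi_{\alpha_i}(\SU(2))$, and its torus $T$ by the $\alpha_i^\vee(\C^\times)$. Let $Z\subseteq T$ be the common kernel of the roots. Each $w\in W$ has a representative $\dot w\in K$. For a positive real root $\beta=w\alpha_i$, we fix $\varphi_\beta=\dot w\varphi_{\alpha_i}\dot w^{-1}$, so that $\varphi_\beta(\SU(2))\subseteq K$. The corresponding root subgroups are $U_{\pm\beta}$, and $U$ is the group generated by the $U_\beta$ with $\beta>0$.

Let $\bar N=\exp\prod_{\alpha>0}\g_{-\alpha}$, with the product topology. A \emph{polynomial} on $\bar N$ is a polynomial in finitely many exponential coordinates. Let $G^-$ be the completion of $G$ which contains $\bar N$, and $G^+$ the opposite completion. The \emph{formal completion} is $\bG=G^-\times_GG^+$. Its quotient by the completion of $U$ is $G^-/U$, and we use $\bG$ only through this quotient.

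For a reduced expression $w=r_{i_1}\cdots r_{i_\ell}$, put
\begin{equation}\label{eq:gallery}
  w_j=r_{i_1}\cdots r_{i_j},\qquad\beta_j=w_{j-1}\alpha_{i_j},\qquad\bar N_w=\bar N\cap\dot w\bar N\dot w^{-1}.
\end{equation}
Then $\Phi(w)=\{\beta_1,\dots,\beta_\ell\}$, and a telescoping sum gives
\begin{equation}\label{eq:telescope}
  \xi-w\xi=\textstyle\sum_{j=1}^\ell\xi(\alpha_{i_j}^\vee)\,\beta_j\quad\text{for all }\xi\in\mfa^*.
\end{equation}
We use the following standard facts.
\begin{enumerate}
  \item[(G1)] $G^-$ is the disjoint union of the sets $\bar N\dot wTU$, and multiplication is injective on $\bar N\times T\times U$.
  \item[(G2)] $\bar N=R_i\rtimes U_{-\alpha_i}$, where the subgroup $R_i$ belonging to the negative roots other than $-\alpha_i$ is normalised by $\varphi_{\alpha_i}(\SL_2(\C))$.
  \item[(G3)] Multiplication $U_{-\beta_1}\times\dots\times U_{-\beta_\ell}\times\bar N_w\to\bar N$ is a polynomial bijection with polynomial inverse, and $\dot w\bar N\dot w^{-1}=\bar N_wU_{\beta_1}\cdots U_{\beta_\ell}$.
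\end{enumerate}

For a dominant integral weight $\Lambda$, let $L(\Lambda)$ be the maximal integrable module with highest weight vector $v_\Lambda$. The group $G^-$ acts on the product $\hat L(\Lambda)$ of its weight spaces. Let $\sigma_\Lambda(\psi)$ be the coefficient of $v_\Lambda$ in $\psi\in\hat L(\Lambda)$, and put $\sigma_\Lambda(g)=\sigma_\Lambda(gv_\Lambda)$. By (G1), the \emph{top stratum} $\bar NTU$ is the set where $\sigma_\rho\neq0$.

If $g\in G$, $n\in\bar N$, and $gn=n'tu$ lies in the top stratum, then we write
\[
  g\cdot n=n',\qquad H(g,n)=\log|t|\in\mfa.
\]

\begin{lem}\label{lem:regular}
  Let $\beta$ be a positive real root and $P$ a polynomial on $\bar N$. Then $P(\varphi_\beta(g)\cdot n)$ is a polynomial in $(g,n)\in\SL_2(\C)\times\bar N$, divided by a power of the polynomial $\sigma_\rho(\varphi_\beta(g)n)$.
\end{lem}

\begin{proof}
  Let $v=v_{m\rho}$. The module $L(m\rho)$ agrees with the Verma module down to depth $m$, so $Y\mapsto Yv$ is injective on $\g_{-\alpha}$ whenever $\alpha$ has height at most $m$. By induction on the height, the coordinates of $n$ of height at most $m$ are therefore polynomials in the components of $nv$. Now
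  \[
    (\varphi_\beta(g)\cdot n)v=\sigma_\rho(\varphi_\beta(g)n)^{-m}\varphi_\beta(g)nv,
  \]
  and by integrability, each component of $\varphi_\beta(g)nv$ is a polynomial in $(g,n)$.
\end{proof}

\subsection{Flag spaces}

Abbreviate $v_j=v_{\Lambda_j}$ and $\sigma_j=\sigma_{\Lambda_j}$. For a non-empty set $J\subseteq I$, the \emph{formal flag space} $X_J$ is the $G^-$-orbit of the point
\[
  x_0=([v_j])_{j\in J}\in\textstyle\prod_{j\in J}\mathbb P(\hat L(\Lambda_j)).
\]
We write its points as $x=([\psi_j])$, and put $\omega=\sum_{j\in J}\Lambda_j$. The space $X_I$ is Kashiwara's thick flag variety \cite{Kas}. There are $G$-equivariant maps $\bG/Z\to X_I\to X_J$, and all these spaces carry their usual Borel structures.

By (G1), $X_J$ is the union of the strata $\bar N\dot wx_0$, which are distinguished by the weight $w\omega$. The top stratum $\bar Nx_0$ is the set where $\sigma_j(\psi_j)\neq0$ for all $j\in J$. The top stratum of $\bG/Z$ is the preimage of that of $X_I$.

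\begin{lem}\label{lem:top}
  A $\sigma$-finite measure on $X_J$ or $\bG/Z$ whose null sets are preserved by $K$ is carried by the top stratum.
\end{lem}

\begin{proof}
  We may pass to an equivalent finite measure, and then it suffices to consider $X_J$. Let $S=\bar N\dot wx_0$ with $w\omega\neq\omega$, and choose $i$ with $(w\omega)(\alpha_i^\vee)<0$. Then $w^{-1}\alpha_i<0$, so $U_{-\alpha_i}$ fixes $\dot wx_0$, and $S=R_i\dot wx_0$. If $k\in\SU(2)$ is not diagonal, then $\varphi_{\alpha_i}(k)\in U_{-\alpha_i}\dot r_iTU_{-\alpha_i}$. By (G2), it moves $S$ into the different stratum $\bar N\dot r_i\dot wx_0$.

  Thus, for every $x$, the set of $k$ with $\varphi_{\alpha_i}(k)x\in S$ is Haar null. By Fubini's Theorem, some translate of $S$ is null, and hence so is $S$.
\end{proof}

\subsection{Measures of a given weight}

Let $\Lambda=\sum_{j\in J}s_j\Lambda_j$ with $s_j\in\R$. We call $\Lambda$ \emph{dominant} if all $s_j\geq0$. If $x$ and $kx$ lie in the top stratum of $X_J$, put
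\[
  E_\Lambda(k,x)=\prod_{j\in J}\Bigl|\frac{\sigma_j(k\psi_j)}{\sigma_j(\psi_j)}\Bigr|^{2s_j}.
\]
For $J=I$, we have $E_\Lambda(k,nx_0)=e^{2\Lambda(H(k,n))}$, and we pull this function back to $\bG/Z$.

\begin{defin}\label{dfn:weight}
  A \emph{measure of weight $\Lambda$} on $X_J$ or $\bG/Z$ is a probability measure $\mu$ which, together with each of its $K$-translates, is carried by the top stratum, and which satisfies
  \begin{equation}\label{eq:weight}
    \int F(kx)E_\Lambda(k,x)\,d\mu(x)=\int F\,d\mu
  \end{equation}
  for all $k\in K$ and all Borel functions $F\geq0$. We always put $\lambda=\Lambda+\rho$.
\end{defin}

By Lemma \ref{lem:top}, every $K$-invariant probability measure has weight zero.

\section{Statement of the main theorems}\label{sec:main}

\begin{theo}\label{thm:group}
  Let $A$ be of indefinite type. Then $\bG/Z$ carries no measure of weight $\Lambda$, for any $\Lambda\in\sum_i\R\Lambda_i$.
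\end{theo}

\begin{theo}\label{thm:flag}
  Let $A$ be symmetrisable and of indefinite type, and $J\subseteq I$ non-empty. Then $X_J$ carries no measure of weight $\Lambda$, for any $\Lambda\in\sum_{j\in J}\R_{\geq0}\Lambda_j$.
\end{theo}

The proofs occupy Sections \ref{sec:group} and \ref{sec:flag}. We record two consequences first. Taking $\Lambda=0$, we obtain the answer to Pickrell's question.

\begin{coro}
  If $\bG$ or $\bG/Z$ carries a left $K$-invariant probability measure, then $A$ is of finite or affine type. For symmetrisable $A$, the same conclusion holds if some $X_J$ carries a $K$-invariant probability measure.
\end{coro}

Next, let $\Lambda$ be dominant integral. The coefficients of $\hat L(\Lambda)$ are sections of a line bundle $\mathcal O(\Lambda)$ on $X_I$. A positive measure $m$ with values in the dual of $|\mathcal O(\Lambda)|^2$ assigns an ordinary measure $|\sigma|^2m$ to each section $\sigma$. An analytic Borel--Weil Theorem would express the invariant inner product by the integrals $\int|\sigma|^2\,dm$.

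\begin{coro}
  Let $A$ be symmetrisable and of indefinite type. If $m$ is a $\sigma$-finite $K$-invariant measure on $X_I$ with values in the dual of $|\mathcal O(\Lambda)|^2$, then $\int|\sigma_\Lambda|^2\,dm$ is $0$ or $\infty$. In particular, no such measure gives the inner product of $L(\Lambda)$.
\end{coro}

\begin{proof}
  By Lemma \ref{lem:top}, $m$ is carried by the top stratum. If the integral were finite and non-zero, then a multiple of $|\sigma_\Lambda|^2m$ would be a measure of weight $\Lambda$.
\end{proof}

\begin{rema}
  The proof of Theorem \ref{thm:flag} uses the Casimir operator. We do not know whether the theorem holds for all non-symmetrisable $A$.
\end{rema}

\section{Formal completions of indefinite type carry no invariant measure}\label{sec:group}

Let $\bar\mfa=\mfa/\bigcap_i\ker\alpha_i$. Its dual is the real span of the roots. The map $ntu\mapsto(n,\log|t|)$ sends the top stratum of $\bG/Z$ to $Y=\bar N\times\bar\mfa$. It intertwines the left action of $G$ with the partial action
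\[
  g\cdot(n,a)=(g\cdot n,\,a+H(g,n)).
\]
We replace a measure on $\bG/Z$ by its image on $Y$, and regard functions on $\bar N$ as functions on $Y$. In the following theorem, $A$ may be of any type.

\begin{theo}\label{thm:cfn}
  Let $\mu$ have weight $\Lambda$, and let $w\in W$. Then $\lambda(\beta^\vee)>0$ for all $\beta\in\Phi(w)$, and there is a probability measure $\mu_w$ on $\bar N_w\times\bar\mfa$ such that for all $\xi\in\bar\mfa^*$,
  \[
    \int e^{2i\xi(a)}\,d\mu=\prod_{\beta\in\Phi(w)}\frac{\lambda(\beta^\vee)}{(\lambda+i\xi)(\beta^\vee)}\int e^{2i\xi(a)}\,d\mu_w.
  \]
\end{theo}

We deduce Theorem \ref{thm:group} at once, and prove the formula in the subsections below.

\begin{proof}[Proof of Theorem \ref{thm:group}]
  Suppose that $\mu$ has weight $\Lambda$. Theorem \ref{thm:cfn} for $w=r_i$ gives $\lambda(\alpha_i^\vee)>0$. With $\eta$ as in \eqref{eq:eta}, choose $c>0$ such that $-\eta(\alpha_i^\vee)\geq c\lambda(\alpha_i^\vee)$ for all $i$. Positive coroots are non-negative combinations of simple coroots, so $-\eta(\beta^\vee)\geq c\lambda(\beta^\vee)$ for all positive real roots $\beta$. Hence, for $t\in\R$ and $w\in W$,
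  \[
    \Bigl|\int e^{2it\eta(a)}\,d\mu\Bigr|\leq(1+c^2t^2)^{-\ell(w)/2}.
  \]
  Since $W$ is infinite, the integral vanishes for all $t\neq0$. But it is continuous in $t$ and equals $1$ at $t=0$, a contradiction.
\end{proof}

\subsection{Coordinates along a gallery}

Fix a reduced expression of $w$, with the notation of \eqref{eq:gallery}. If $\Delta^+$ is the set of positive roots, then the positive systems $w_j\Delta^+$ form a minimal gallery, whose $j$-th step replaces $\beta_j$ by $-\beta_j$. Put $Y_j=\bar N_{w_j}\times\bar\mfa$ and $\varphi_j=\varphi_{\beta_j}$, and let
\[
  \bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
  k(\zeta)=(1+|\zeta|^2)^{-1/2}\begin{pmatrix}1&-\bar\zeta\\\zeta&1\end{pmatrix}.
\]
Let $x_j:\bar N_{w_{j-1}}\to\C$ be the homomorphism with kernel $\bar N_{w_j}$ and $x_j(\varphi_j(\bar u(x)))=x$.

\begin{lem}\label{lem:step}
  Let $y\in Y_{j-1}$, $x=x_j(y)$, $g\in\SL_2(\C)$, and $d=g_{11}+g_{12}x$. Then $\varphi_j(g)\cdot y$ is defined if and only if $d\neq0$. In this case, it lies in $Y_{j-1}$, and
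  \[
    x_j(\varphi_j(g)\cdot y)=\frac{g_{21}+g_{22}x}d,\qquad H(\varphi_j(g),y)=\log|d|\,\beta_j^\vee.
  \]
  Moreover, the groups $U_{\beta_1},\dots,U_{\beta_j}$ act everywhere on $Y_j$ and preserve it.
\end{lem}

\begin{proof}
  The group $R=\dot w_{j-1}R_{i_j}\dot w_{j-1}^{-1}$ is normalised by $\varphi_j(\SL_2(\C))$, and by (G3), it equals $\bar N_{w_j}U_{\beta_1}\cdots U_{\beta_{j-1}}$. Write the first component of $y$ as $n=r\varphi_j(\bar u(x))$ with $r\in R$.

  If $d\neq0$, then $g\bar u(x)$ is the product of $\bar u(x')$, $\operatorname{diag}(d,d^{-1})$, and an upper unipotent matrix, where $x'=(g_{21}+g_{22}x)/d$. Hence
  \[
    \varphi_j(g)n\in\varphi_j(\bar u(x'))\,R\,\beta_j^\vee(d)\,U=\varphi_j(\bar u(x'))\,\bar N_{w_j}\,\beta_j^\vee(d)\,U.
  \]
  This proves the formulae. It also gives $\sigma_\rho(\varphi_j(g)n)=d^{\rho(\beta_j^\vee)}$, which by continuity remains true for $d=0$. The last assertion follows from (G3) for $w_j$.
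\end{proof}

By Lemmas \ref{lem:regular} and \ref{lem:step}, the map $(\zeta,y)\mapsto\varphi_j(k(\zeta))\cdot y$ is a homeomorphism $\C\times Y_j\to Y_{j-1}$, and $\zeta$ is recovered as the value of $x_j$. By iteration, we obtain homeomorphisms
\[
  \Psi_j:\C^j\times Y_j\to Y,\qquad\Psi_j(\zeta,y)=\varphi_1(k(\zeta_1))\cdots\varphi_j(k(\zeta_j))\cdot y.
\]
Each coordinate of $\Psi_j(\zeta,y)$ is a smooth function of $\zeta$ and finitely many coordinates of $y$. Furthermore,
\begin{equation}\label{eq:a}
  a(\Psi_j(\zeta,y))=a(y)-\tfrac12\textstyle\sum_{i=1}^j\log(1+|\zeta_i|^2)\,\beta_i^\vee.
\end{equation}

We need to know how the next rank one subgroup acts in the directions normal to $Y_j$. Fix $j<\ell$, and abbreviate $\beta=\beta_{j+1}$, $\varphi=\varphi_{j+1}$, $x=x_{j+1}$, and $d(g,y)=g_{11}+g_{12}x(y)$. For $t\in\C^j$, let $\bar n(t)=\varphi_1(\bar u(t_1))\cdots\varphi_j(\bar u(t_j))$. By (G3), the condition $n\in\bar n(\pi(n))\bar N_{w_j}$ defines a polynomial map $\pi:\bar N\to\C^j$, whose zero set in $Y$ is $Y_j$. For $y\in Y_j$ with $d(g,y)\neq0$, put
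\[
  \Jac(g,y)=\det\frac\partial{\partial t}\Big|_{t=0}\pi\bigl(\varphi(g)\bar n(t)\cdot y\bigr).
\]

\begin{lem}\label{lem:jac}
  We have $\Jac(g,y)=d(g,y)^{1-\rho(\beta^\vee)}$.
\end{lem}

\begin{proof}
  By Lemma \ref{lem:regular} and the formula for $\sigma_\rho$ in the last proof, $\Jac$ lies in $B[d^{-1}]$, where $B$ is the ring of polynomials over $\C[\SL_2]$ in finitely many coordinates of $\bar N_{w_j}$, among them $x$. Since $\varphi(g)^{\pm1}$ preserve the zero set of $\pi$, the chain rule gives
  \[
    \Jac(g^{-1},\varphi(g)\cdot y)\Jac(g,y)=1.
  \]
  Thus $\Jac$ has no zeros where $d\neq0$, and is a unit of $B[d^{-1}]$. The ring $B$ is factorial, its units are constant, and $d$ is irreducible. So $\Jac$ is a constant multiple of a power of $d$.

  For $g=\operatorname{diag}(d,d^{-1})$, the element $\varphi(g)$ acts on $\bar N$ by conjugation, and multiplies $\pi_i$ by $d^{-\beta_i(\beta^\vee)}$. By \eqref{eq:telescope},
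  \[
    \textstyle\sum_{i=1}^j\beta_i(\beta^\vee)=(\rho-w_j\rho)(\beta^\vee)=\rho(\beta^\vee)-1,
  \]
  because $w_j^{-1}\beta$ is simple. This determines the constant and the exponent.
\end{proof}

\subsection{The $c$-function}

We now carry out the rank reduction. Put $p_i=\lambda(\beta_i^\vee)$.

\begin{prop}\label{pro:rankred}
  Let $\mu$ have weight $\Lambda$, and let $0\leq j\leq\ell$. Then $p_1,\dots,p_j>0$, and there is a probability measure $\mu_j$ on $Y_j$ such that $\mu$ is the image under $\Psi_j$ of
  \[
    \bigotimes_{i=1}^j\frac{p_i\,d\zeta_i}{(1+|\zeta_i|^2)^{1+p_i}}\otimes\mu_j.
  \]
  Here, $d\zeta$ is the Lebesgue measure on $\C$ which gives the unit disc mass one.
\end{prop}

\begin{proof}
  For $j=0$, take $\mu_0=\mu$. Assume the statement for some $j<\ell$. We keep the abbreviations above and put $p=p_{j+1}$. The main step is to show that
  \begin{equation}\label{eq:palm}
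    \int_{d(k,y)\neq0}F(\varphi(k)\cdot y)\,|d(k,y)|^{2(p-1)}\,d\mu_j(y)=\int_{d(k^{-1},y)\neq0}F\,d\mu_j
  \end{equation}
  for all $k\in\SU(2)$ and Borel functions $F\geq0$. For $j=0$, this is \eqref{eq:weight}, so let $j>0$.

  Fix $k$, and a point $y^*\in Y_j$ with $d(k,y^*)\neq0$. Identify $Y$ with $\C^j\times Y_j$ by $\Psi_j$. Near $(0,y^*)$, the map
  \[
    \pi^k(\zeta,y)=\pi\bigl(\varphi(k)\cdot\Psi_j(\zeta,y)\bigr)
  \]
  is a smooth function of $\zeta$ and finitely many coordinates of $y$, and it vanishes for $\zeta=0$. To first order in $\zeta_i$, the element $\varphi_i(k(\zeta_i))$ is the product of $\varphi_i(\bar u(\zeta_i))$ and an element of $U_{\beta_i}$. The latter preserves $Y_j$, and so does not contribute to the derivative of $\pi^k$. Hence the derivative of $\pi^k(\cdot,y)$ at $0$ is complex linear, with determinant $\Jac(k,y)\neq0$. In particular, $|\pi^k(\zeta,y)|\geq c|\zeta|$ on some neighbourhood $O$ of $(0,y^*)$, with $c>0$.

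  Let $\chi$ be a compactly supported continuous function on $\C^j$ of integral one, and $F$ a bounded continuous function supported in $O$. Insert the product formula for $\mu$ and substitute $\zeta=\varepsilon\zeta'$. The lower bound on $|\pi^k|$ confines $\zeta'$ to a bounded set, so dominated convergence gives
  \begin{equation}\label{eq:tube}
    \lim_{\varepsilon\to0}\varepsilon^{-2j}\int F\,\chi(\pi^k/\varepsilon)\,d\mu=p_1\cdots p_j\int_{Y_j}F(y)\,|\Jac(k,y)|^{-2}\,d\mu_j(y).
  \end{equation}

  Now let $F$ be bounded, continuous, and supported in a small neighbourhood of $\varphi(k)\cdot y^*$. Apply \eqref{eq:weight} to the element $\varphi(k)$ and the function $\varepsilon^{-2j}F\chi(\pi/\varepsilon)$. We use \eqref{eq:tube} for $k$ on the left, and for the identity element on the right. On $Y_j$, Lemmas \ref{lem:step} and \ref{lem:jac} give
  \[
    E_\Lambda(\varphi(k),y)\,|\Jac(k,y)|^{-2}=|d|^{2\Lambda(\beta^\vee)+2\rho(\beta^\vee)-2}=|d|^{2(p-1)}.
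  \]
  So \eqref{eq:palm} holds for such $F$. The two measures in question thus agree near every point of the set where $d(k^{-1},\cdot)\neq0$. As $Y_j$ is separable and metrisable, \eqref{eq:palm} follows.

  We have $1+|x(\varphi(k)\cdot y)|^2=|d|^{-2}(1+|x(y)|^2)$. So \eqref{eq:palm} says that
  \[
    \tilde\mu=(1+|x|^2)^{p-1}\mu_j
  \]
  is invariant under the partial action of $\SU(2)$. Its image under $x$ is a non-zero Radon measure on $\C$, invariant under the rotations of the Riemann sphere wherever they are defined. This image is therefore a multiple of $(1+|x|^2)^{-2}dx$. In particular, $\tilde\mu$ is finite, and we rescale it to mass one.

  Let $y=\varphi(k(\zeta))\cdot y'$ have law $\tilde\mu$, where $y'\in Y_{j+1}$, and let $k$ be an independent Haar distributed element of $\SU(2)$. Then $kk(\zeta)$ is Haar distributed and independent of $y'$. It factors as $k(\zeta')t$, where $t$ is diagonal and independent of $\zeta'$. So $\varphi(k)\cdot y$ has the independent coordinates $\zeta'$ and $\varphi(t)\cdot y'$. Since it also has law $\tilde\mu$, this is a product measure on $\C\times Y_{j+1}$.

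  Consequently, $\mu_j$ is the product of a multiple of $(1+|\zeta|^2)^{-1-p}d\zeta$ and a probability measure $\mu_{j+1}$ on $Y_{j+1}$. As $\mu_j$ has mass one, we have $p>0$, and the multiple is $p$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cfn}]
  Take $\mu_w=\mu_\ell$, and combine Proposition \ref{pro:rankred} with \eqref{eq:a} and the rank one integral
  \[
    \int_\C(1+|\zeta|^2)^{-is}\frac{p\,d\zeta}{(1+|\zeta|^2)^{1+p}}=\frac p{p+is}\qquad(p>0,\ s\in\R).\qedhere
  \]
\end{proof}

\begin{rema}
  In affine type, $\xi(\beta^\vee)$ is bounded as $\beta$ runs over the real roots, while $\sum_\beta\lambda(\beta^\vee)^{-2}$ converges. The moduli of the products in Theorem \ref{thm:cfn} then stay away from zero, in accordance with Pickrell's existence theorem.
\end{rema}

\section{Flag spaces of indefinite type carry no invariant measure}\label{sec:flag}

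From now on, $A$ is symmetrisable. Fix a standard invariant form on $\g$, so that $(\alpha_i,\alpha_i)>0$, and use it to identify $\mfa$ with $\mfa^*$. Let $\nu$ be a measure on $X_J$ of dominant weight $\Lambda=\sum_{j\in J}s_j\Lambda_j$. We shall prove the following bound.

\begin{prop}\label{pro:bound}
  There is a constant $C$ with the following property. If $n\geq2$, and $\beta,\gamma$ are positive real roots of height at most $n$ which are not orthogonal to $\omega$, then
  \[
    |(\beta,\gamma)|\leq Cn\log n.
  \]
\end{prop}

Again, we first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:flag}]
  We show that the bound fails in indefinite type. Let $\eta$ be as in \eqref{eq:eta}. By \eqref{eq:telescope}, there is $c>0$ such that
  \[
    (w\eta,\eta)=(\eta,\eta)-\textstyle\sum_j\eta(\alpha_{i_j}^\vee)(\beta_j,\eta)\leq(\eta,\eta)-c\,\ell(w).
  \]
  Since $W$ is infinite, the numbers $(w\alpha_i,\alpha_j)$ are unbounded. Real roots have only finitely many lengths, so there are real roots $\beta,\gamma$ with $\beta(\gamma^\vee)\gamma(\beta^\vee)>4$. The span of $W\beta$ contains a simple root, and hence all of them, because $A$ is indecomposable. After applying an element of $W$ to both roots, we may thus assume $(\omega,\beta)\neq0$.

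  Let $\tau$ be the product of the reflections in $\beta$ and $\gamma$. On the plane spanned by these roots, $\tau$ has determinant $1$ and trace $\beta(\gamma^\vee)\gamma(\beta^\vee)-2>2$. So its eigenvalues there are $q$ and $q^{-1}$, with $q>1$. The real roots $\tau^{\pm m}\beta$ have height $O(q^m)$ in absolute value, and
  \[
    (\tau^m\beta,\tau^{-m}\beta)=\tfrac12\bigl((\tau^{2m}+\tau^{-2m})\beta,\beta\bigr)=\tfrac12(q^{2m}+q^{-2m})(\beta,\beta).
  \]
  Finally, $(\omega,\tau^m\beta)$ is a non-trivial linear combination of $q^m$ and $q^{-m}$, and so vanishes for at most one integer $m$. After changing signs to make the two roots positive, Proposition \ref{pro:bound} gives $q^{2m}=O(mq^m)$, which is false.
\end{proof}

\subsection{A rank one estimate}

Let $Y\mapsto Y^*$ be the antilinear anti-involution of $\g$ which fixes $\mfa$ and exchanges the positive and negative Chevalley generators. By \cite[Theorem 11.7]{Kac}, the Hermitian form $(Y,Y^*)$ is positive definite on each root space, and $L(\Lambda_j)$ has an inner product for which $Y^*$ is adjoint to $Y$. We normalise it so that $\sigma_j(\psi)=\langle\psi,v_j\rangle$. Let $\mathcal E$ be a union of orthonormal bases of the positive root spaces. For a positive real root $\beta$, its element in $\g_\beta$ is denoted by $e_\beta$.

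For $Y\in\g$, define functions on the top stratum of $X_J$ by
\[
  \theta_Y^j=\frac{\sigma_j(Y\psi_j)}{\sigma_j(\psi_j)},\qquad\theta_Y=\sum_{j\in J}\theta^j_Y.
\]
Thus, $\theta_Y^j=0$ if $Y$ is a negative root vector, and $\theta_h^j=\Lambda_j(h)$ for $h\in\mfa$.

\begin{lem}\label{lem:moment}
  There is a constant $C$ such that $\int|\theta_{e_\beta}|\,d\nu\leq Cn^2$ for all positive real roots $\beta$ of height at most $n$.
\end{lem}

\begin{proof}
  Let $\SU(2)$ act through $\varphi_\beta$. Up to a bounded factor, we may replace $e_\beta$ by the image $e$ of the standard raising element of $\mathfrak{sl}_2$. Fix $x$ in the top stratum. The function $\sigma_j(k\psi_j)$ is a non-zero homogeneous polynomial of degree $\Lambda_j(\beta^\vee)$ in the first row $k_1$ of $k$. Factor these polynomials into linear forms $l$. If $k_2$ is the second row of $k$, then
  \[
    \theta_e(kx)=\textstyle\sum_ll(k_2)/l(k_1).
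  \]
  There are $\omega(\beta^\vee)$ terms. Under Haar measure, each has the law $(1+|\zeta|^2)^{-2}d\zeta$, for which the mean of $|\zeta|$ is less than $2$. Hence $\int|\theta_e(kx)|\,dk\leq2\omega(\beta^\vee)$.

  The function $E_\Lambda(k,x)$ is the value at $k_1$ of a product $E$ of non-negative powers of the $|l|$. This product is plurisubharmonic on $\C^2$ and homogeneous of degree $2s$, where $s=\Lambda(\beta^\vee)$. Choose unitary coordinates in which its maximum on the unit sphere is attained at $(1,0)$. The sub-mean value inequality gives
  \[
    \int E_\Lambda(k,x)\,dk=\int_\C\frac{E(1,\zeta)\,d\zeta}{(1+|\zeta|^2)^{s+2}}\geq\frac1{s+1}\sup_kE_\Lambda(k,x).
  \]
  Using \eqref{eq:weight} for $|\theta_e|$ and for the constant function, we conclude that
  \[
    \int|\theta_e|\,d\nu=\iint|\theta_e(kx)|\,E_\Lambda(k,x)\,dk\,d\nu(x)\leq2\omega(\beta^\vee)\bigl(\Lambda(\beta^\vee)+1\bigr)\leq Cn^2.\qedhere
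  \]
\end{proof}

\subsection{The Casimir equation}

We regard the $\theta^j_Y$ as functions on the subset of $\prod_j\hat L(\Lambda_j)$ where no $\sigma_j$ vanishes. Each depends on finitely many linear coordinates. For $Y\in\g$, let $\partial_Y$ be the holomorphic derivative along the vector field $(\psi_j)\mapsto(Y\psi_j)$, and put
\[
  \nabla_Y=\partial_Y+\textstyle\sum_{j\in J}s_j\theta_Y^j.
\]
The complex conjugate operators are $\bar\partial_Y$ and $\bar\nabla_Y$. For a negative root vector $f$ and for $h\in\mfa$, the definitions give
\begin{equation}\label{eq:affine}
  \nabla_f=\partial_f,\qquad\nabla_h=\partial_h+\Lambda(h),\qquad\partial_f\theta_Y=\theta_{[Y,f]},\qquad\partial_h\theta_Y=\theta_{[Y,h]}.
\end{equation}

Fix $n$, and let $\theta$ be the finite family of all $\theta_e$, where $e\in\mathcal E$ has height at most $n$. By a \emph{test function}, we mean a compactly supported smooth function of $\theta$. By \eqref{eq:affine}, the operators $\partial_f$ and $\partial_h$ act on functions of $\theta$ as affine vector fields, so they preserve test functions. Moreover, $\partial_{e^*}\theta=0$ if $e$ has height greater than $n$. Let $(h_a)$ and $(h^a)$ be dual bases of $\mfa$, and define
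\[
  \cL=2\sum_{e\in\mathcal E}\bar\partial_{e^*}\partial_{e^*}+\sum_a\partial_{h_a}\partial_{h^a}+2\partial_\lambda.
\]

\begin{prop}\label{pro:casimir}
  We have $\int\cL F\,d\nu=0$ for every test function $F$.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{lem:parts}
  Let $F$ be a test function and $e\in\mathcal E$. Then $\nabla_eF$ is integrable, and $\int\nabla_eF\,d\nu=\int\bar\partial_{e^*}F\,d\nu$.
\end{lem}

\begin{proof}
  Put $V_Y=\nabla_Y+\bar\nabla_Y$. First, let $Y\neq0$ lie in a $K$-conjugate of the Lie algebra of some $\varphi_{\alpha_i}(\SU(2))$. Then $k_t=\exp tY$ is a circle subgroup of $K$, and we may assume that it has period one. Fix $x$ in the top stratum, and put
  \[
    F_x(t)=F(k_tx),\qquad E_x(t)=E_\Lambda(k_t,x).
  \]
  The functions $\sigma_j(k_t\psi_j)$ are non-zero trigonometric polynomials, and the components of $\theta(k_tx)$ are quotients of trigonometric polynomials. All degrees are bounded independently of $x$. We draw three conclusions, with constants independent of $x$.

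  First, $F_x$ extends smoothly to the circle, since it vanishes near any pole of $\theta(k_tx)$. The real and imaginary parts of the components of $\theta(k_tx)$ are either constant or take each value a bounded number of times. Since $F$ is a compactly supported Lipschitz function of $\theta$, the total variation of $F_x$ is bounded.

  Second, $E_x$ extends continuously to the circle, as $s_j\geq0$. Its logarithmic derivative is a quotient of trigonometric polynomials of bounded degree. So $E_x$ has a bounded number of intervals of monotonicity. It is absolutely continuous, with total variation at most $C\sup E_x$.

  Third, $\sup E_x\leq C\int_0^1E_x\,dt$. Indeed, by homogeneity we may normalise each trigonometric polynomial $\sigma_j(k_t\psi_j)$ to norm one. The integral is then a positive continuous function on a compact set of coefficients.

  The derivative of $F_xE_x$ is $E_x(t)(V_YF)(k_tx)$ for all but finitely many $t$. Hence, by \eqref{eq:weight},
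  \[
    \int|V_YF|\,d\nu=\int\!\!\int_0^1|(F_xE_x)'|\,dt\,d\nu\leq C\int\!\!\int_0^1E_x\,dt\,d\nu=C.
  \]
  The same computation without absolute values gives $\int V_YF\,d\nu=0$, by periodicity.

  Both conclusions are preserved under real linear combinations of the elements $Y$. The complex span of these elements contains the Chevalley generators and is stable under $\Ad(K)$, hence under brackets with the generators. So it equals $[\g,\g]$, and the real span consists of all $Y\in[\g,\g]$ with $Y^*=-Y$. The lemma now follows from
  \[
    V_{e-e^*}-iV_{i(e+e^*)}=2(\nabla_e-\bar\partial_{e^*}).\qedhere
  \]
\end{proof}

\begin{lem}\label{lem:casimir}
  For every smooth function $F$ of $\theta$, we have on the top stratum of $X_J$
  \[
    2\sum_{e\in\mathcal E}\nabla_e\partial_{e^*}F+\sum_a\partial_{h_a}\partial_{h^a}F+2\partial_\lambda F=0.
  \]
\end{lem}

\begin{proof}
  By \eqref{eq:affine}, the claim is that
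  \[
    D=2\textstyle\sum_e\nabla_e\nabla_{e^*}+\sum_a\nabla_{h_a}\nabla_{h^a}+2\nabla_\rho
  \]
  acts on $F$ as the scalar $(\Lambda,\Lambda+2\rho)$. At a given point, this involves only the holomorphic partial derivatives of $F$ of order at most two. So we may assume that $F$ is a holomorphic polynomial in $\theta$ of degree at most two. Both sides are polynomial in the $s_j$, so we may also assume that all $s_j$ are integers $\geq2$.

  Put $\sigma=\prod_j\sigma_j^{s_j}$ and $\psi=\bigotimes_j\psi_j^{\otimes s_j}$. Then $\sigma F=\langle\psi,u\rangle$ for some $u\in\bigotimes_jL(\Lambda_j)^{\otimes s_j}$. Since $\nabla_Y=\sigma^{-1}\partial_Y\sigma$ and $\partial_Y\langle\psi,u\rangle=\langle\psi,Y^*u\rangle$, we get $\sigma DF=\langle\psi,\Omega u\rangle$, where
  \[
    \Omega=2\textstyle\sum_ee^*e+\sum_ah_ah^a+2\rho
  \]
  is the Casimir operator. It is self-adjoint and preserves weight spaces. At a point of $\bar Nx_0$, all weight components of $\psi$ lie in the submodule generated by $\bigotimes_jv_j^{\otimes s_j}$. On this submodule, $\Omega$ is the scalar $(\Lambda,\Lambda+2\rho)$ by \cite[Corollary 2.6]{Kac}.
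\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:casimir}]
  Integrate the identity of Lemma \ref{lem:casimir}, and apply Lemma \ref{lem:parts} to the test functions $\partial_{e^*}F$, of which only finitely many are non-zero.
\end{proof}

We need the proposition for some functions without compact support. Let $\kappa$ be a test function with $0\leq\kappa\leq1$ which equals $1$ near $\theta=0$, and put $\kappa_R(\theta)=\kappa(\theta/R)$. The first and second derivatives of $\kappa_R$ along affine vector fields are bounded uniformly in $R\geq1$, and tend to zero pointwise as $R\to\infty$. Applying the proposition to $\kappa_RF$, we obtain the following by dominated convergence.

\begin{coro}\label{cor:casimir}
  Let $F$ be a smooth function of $\theta$. If $F$, $\cL F$, and all $\partial_{e^*}F$, $\bar\partial_{e^*}F$, and $\partial_hF$ are integrable, then $\int\cL F\,d\nu=0$.
\end{coro}

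\subsection{Coupling two real roots}

Let $\beta$ be a positive real root of height at most $n$, with $(\omega,\beta)>0$. Put
\[
  z=\theta_{e_\beta},\qquad r=\log|z|^2,\qquad Q=\textstyle\sum_{e\in\mathcal E}|\partial_{e^*}z|^2.
\]
By \eqref{eq:affine}, we have $\partial_hz=-\beta(h)z$. The term $e=e_\beta$ shows that $Q\geq(\omega,\beta)^2$. For a smooth function $F$ of $|z|^2$, we find
\begin{equation}\label{eq:radial}
  \cL F=2QF_{z\bar z}+(\beta,\beta)F_{rr}-2(\lambda,\beta)F_r,
\end{equation}
where subscripts denote derivatives, and $F_r=zF_z$.

\begin{lem}\label{lem:energy}
  For all $t>0$, we have
  \[
    \int\frac{tQ}{(t+|z|^2)^2}\,d\nu\leq(\lambda,\beta).
  \]
  Moreover, $Q^{1/2}$ is integrable.
\end{lem}

\begin{proof}
  The function $M=(1+|z|^2)^{1/2}$ is integrable by Lemma \ref{lem:moment}. It satisfies $M_{z\bar z}\geq1/(4M)$ and $|M_z|\leq1$, and $M_r$, $M_{rr}$ are $O(M)$. Apply Proposition \ref{pro:casimir} to $\kappa_R^2M$. By the Leibniz rule and the bounds on the derivatives of $\kappa_R$,
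  \[
    \int\kappa_R^2\frac QM\,d\nu\leq C'\int\kappa_RQ^{1/2}\,d\nu+C'\int M\,d\nu,
  \]
  where $C'$ may depend on $n$, but not on $R$. Since
  \[
    C'\kappa_RQ^{1/2}\leq\tfrac12\kappa_R^2Q/M+\tfrac12C'^2M,
  \]
  the left-hand side is bounded in $R$. By Fatou's Lemma, $Q/M$ is integrable, and hence so is $Q^{1/2}\leq Q/M+M$.

  It follows that Corollary \ref{cor:casimir} applies to $F=\log(t+|z|^2)$. For this function, $F_{z\bar z}=t(t+|z|^2)^{-2}$, $F_{rr}\geq0$, and $0\leq F_r\leq1$. The inequality now follows from \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:bound}]
  Below, constants are independent of $n$, $\beta$, and $\gamma$. There are only finitely many roots of bounded height, so we may assume that $n$ is large. Let $z',r',Q'$ be the functions belonging to $\gamma$, and put $b=Q/|z|^2$ and $b'=Q'/|z'|^2$.

  The integrand in Lemma \ref{lem:energy} is at least $b/6$ where $|r-\log t|\leq1$, and at least $(\omega,\beta)^2/(4t)$ where $|z|^2\leq t$. The non-zero values of $(\omega,\beta)$ are bounded away from zero, and $(\lambda,\beta)\leq Cn$. Hence, for all $r_0\in\R$ and $t>0$,
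  \begin{equation}\label{eq:window}
    \int_{|r-r_0|\leq1}b\,d\nu\leq Cn,\qquad\nu(|z|^2\leq t)\leq Cnt.
  \end{equation}
  Put $l=5\log n$. Lemma \ref{lem:moment} gives $\nu(r>l)\leq Cn^{-1/2}$, and \eqref{eq:window} gives $\nu(r<-l)\leq Cn^{-4}$. The same bounds hold for $\gamma$. So for large $n$,
  \begin{equation}\label{eq:half}
    \nu\bigl(|r|\leq l,\ |r'|\leq l\bigr)\geq\tfrac12.
  \end{equation}

  Choose a smooth function $\chi$ on $\R$ which vanishes near $-\infty$, such that $\chi'$ equals $1$ on $[-l,l]$ and is supported in $[-l-1,l+1]$, with $0\leq\chi'\leq1$ and $|\chi''|\leq2$. Then $0\leq\chi\leq2l+2$, and $F=\chi(r)\chi(r')$ is a bounded smooth function of $(z,z')$. The functions $r$ and $r'$ are pluriharmonic on the support of $F$, so
  \begin{align*}
    \cL F={}&2(\beta,\gamma)\,\chi'(r)\chi'(r')+4\operatorname{Re}\Bigl(\sum\nolimits_e\partial_{e^*}r\,\overline{\partial_{e^*}r'}\Bigr)\chi'(r)\chi'(r')\\
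    &+\bigl[\bigl((\beta,\beta)+2b\bigr)\chi''(r)-2(\lambda,\beta)\chi'(r)\bigr]\chi(r')\\
    &+\bigl[\bigl((\gamma,\gamma)+2b'\bigr)\chi''(r')-2(\lambda,\gamma)\chi'(r')\bigr]\chi(r).
  \end{align*}

  The modulus of the second term is at most $2b\chi'(r)+2b'\chi'(r')$. The support of $\chi'$ is covered by at most $l+2$ intervals of length two, so by \eqref{eq:window}, this term has $L^1$ norm at most $Cnl$. The support of $\chi''$ is covered by two such intervals. So each square bracket has $L^1$ norm at most $Cn$, and each of the last two terms has $L^1$ norm at most $Cnl$.

  In particular, $\cL F$ is integrable. The first derivatives of $F$ which occur in Corollary \ref{cor:casimir} are bounded by a multiple of $1+Q^{1/2}+Q'^{1/2}$, so they are integrable by Lemma \ref{lem:energy}. Hence $\int\cL F\,d\nu=0$. Together with \eqref{eq:half}, this gives
  \[
    |(\beta,\gamma)|\leq2|(\beta,\gamma)|\int\chi'(r)\chi'(r')\,d\nu\leq Cnl.
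  \]
  This proves the proposition, and with it Theorem \ref{thm:flag}.
\end{proof}

\end{document}
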